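# Lower bounds for depth-two threshold circuits testing primality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether two layers of threshold gates can efficiently recognise the prime numbers written in binary. We prove that every depth-two majority circuit for $n$-bit primality has size $2^{\Omega(n)}$, even if its bottom gates have arbitrary real weights.

We then allow real weights at the output gate. A threshold of parities, or of conjunctions, needs $2^{\Omega(n)}$ gates, and a real polynomial whose sign decides primality has degree $\Omega(n)$. All these bounds are optimal up to the constants hidden in $\Omega$, and already hold for telling primes from products of two primes. The proofs use the recently established zero-free half-plane for Dirichlet $L$-functions.

**Keywords:** Threshold Circuits, Perceptrons, Circuit Lower Bounds, Prime Numbers, Digital Functions

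## 1. Introduction

The book of Minsky and Papert [1] began the study of what a weighted vote among simple tests can compute. When the tests are themselves weighted votes, one obtains *depth-two threshold circuits*. Hajnal, Maass, Pudlák, Szegedy and Turán [2] proved that such circuits, with small weights, need exponential size for the inner product modulo 2.

For primality, the strongest circuit lower bound we know of is that of Allender, Saks and Shparlinski [3]: the primes are not in $\mathrm{AC}^0[p]$ for any prime $p$. Their proof reduces majority to primality, so it says nothing about circuits with majority gates. It leaves open whether depth two and polynomial size suffice for such circuits. We show that they do not.

**Two layers can sieve.** Let $N=\sum_{i<n}x_i2^i$. A prime $p$ divides $N$ exactly when it divides $L_p=\sum_i(2^i \bmod p)\,x_i$. Hence
$$[p\mid N]=\sum_{j=0}^{n}\big([L_p\ge jp]-[L_p\ge jp+1]\big).$$
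One more gate can add these expressions over all $p\le y$, which performs trial division with $O(ny/\log y)$ gates. Take $y=2^{n/2}$ and add gates for the cases $N=p$ and $N\le1$. The resulting circuit decides primality with $O(2^{n/2})$ threshold gates.

**Single gates correlate with primality.** The argument of [2] shows that no single gate correlates with the inner product. For the primes this fails, as divisibility tests show. We therefore need a distribution on composite numbers that imitates the primes with exponentially small error. We use products of two primes, one of which is close to $2^{n/5}$.

**Contributions.** Section 2 contains the definitions and Section 3 reviews earlier work. Section 4 proves the correlation estimate on which everything rests. We draw two consequences.

- **Majority circuits** (Section 5): primality requires depth-two majority circuits of size $2^{\Omega(n)}$.
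- **Real output weights** (Section 6): a threshold of parities or of conjunctions needs $2^{\Omega(n)}$ gates, and a sign-representing polynomial has degree $\Omega(n)$.

We do not settle the case of real output weights over majority gates.

## 2. Definitions

Throughout, $n$ is large and $X=2^n$. We write $x_i(N)$ for the binary digit of $N$ of weight $2^i$, and identify $\{0,1\}^n$ with $\{0,\dots,X-1\}$. We set $e(t)=e^{2\pi it}$, let $\|t\|$ be the distance from $t$ to $\mathbb Z$, and write $A\ll B$ for $A=O(B)$. Finally,
$$\langle V,f\rangle=\sum_{0\le N<X}V(N)f(N).$$

### 2.1. Threshold Circuits

A *threshold gate* tests an inequality $\sum_{j\ge1}\lambda_jy_j\ge\lambda_0$ on Boolean inputs $y_j$. If the output gate of a circuit has integer weights, the *top weight* is $\sum_{j\ge1}|\lambda_j|$. In a majority circuit, it is at most the number of wires entering that gate.

A circuit *separates* if it accepts all odd primes below $X$ and rejects all products of two odd primes below $X$. Every circuit for primality separates.

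### 2.2. Digital Characters

**Definition 1 (Digital Character).** A word $\theta=\theta_0\cdots\theta_{k-1}$ of real numbers defines the *digital character*
$$f_\theta(N)=e\Big(\sum_{i<k}\theta_i\,x_i(N)\Big).$$
Its *defect* is $D(\theta)=\sum_{i=1}^{k-1}\|\theta_i-2\theta_{i-1}\|^2$.

The *parities* are the characters with all $\theta_i\in\{0,\frac12\}$. We also define
$$\Phi_\theta(\alpha)=\Big|2^{-k}\sum_{N<2^k}f_\theta(N)e(-N\alpha)\Big|=\prod_{i<k}\big|\cos\pi(\theta_i-2^i\alpha)\big|,$$
$$A(\theta)=\sup_{\beta\in\mathbb R}\ \sum_{h\bmod 2^k}\Phi_\theta(\beta+h/2^k).$$

### 2.3. Results from Number Theory

We use the von Mangoldt, Möbius and Euler functions $\Lambda,\mu,\varphi$, and Dirichlet convolution $*$. Besides the prime number theorem, the divisor bound and Vaughan's identity, we need three estimates.

No Dirichlet $L$-function vanishes in $\operatorname{Re}s>7/8$. This is Theorem 1.1 of the preprint [4], which comes with a Lean formalisation. By the explicit formula, it gives
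$$\sum_{m\le y,\ m\equiv a\ (q)}\Lambda(m)=\frac{y}{\varphi(q)}+O\big(y^{7/8}\log^2(qy)\big)\tag{1}$$
uniformly for $y\ge2$ and $\gcd(a,q)=1$.

The other two estimates are classical [5, Theorem 13.6 and Lemma 13.8]. Suppose that $|\alpha-a/q|\le q^{-2}$, that $\gcd(a,q)=1$, and that $|y_m|,|z_l|\le1$. Then
$$\sum_{N<X}\Lambda(N)e(N\alpha)\ll\big(Xq^{-1/2}+X^{4/5}+(Xq)^{1/2}\big)n^4,\tag{2}$$
$$\sum_{ml<X,\ m,l>Y}y_mz_l\,e(ml\alpha)\ll\big(X/Y+X/q+q\big)^{1/2}X^{1/2}n^2.\tag{3}$$

## 3. Related Works

Allender, Saks and Shparlinski [3] answered a question of Bernasconi, Damm and Shparlinski, who had shown that the square-free numbers are not in $\mathrm{AC}^0$. We know of no earlier superpolynomial bound for primality against depth-two majority circuits, and of no linear bound on its sign degree.

Our passage from correlation to circuit size is the discriminator argument of [2]. Section 6 adapts Bruck's spectral argument [6] to a non-uniform distribution.

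On the number-theoretic side, Mauduit and Rivat [7] obtained a power saving for the sum of digits of primes. Martin, Mauduit and Rivat [8] extended this to digital functions that treat all positions alike. Green [9] showed that the Möbius function does not correlate with $\mathrm{AC}^0$. Bourgain [10] bounded its normalised correlation with every parity by $2^{-n^{1/10}}$. Konieczny [11] proved qualitative Möbius orthogonality for a class containing all digital characters. Pozdnyakov [12] used estimates of this kind to prove lower bounds for learning.

Our analysis owes most to [7] and [10]. The truncation of carries and the $\ell^1$ bounds in Lemma 1 come from [7]. The movable window in Lemma 3 comes from [10]. Treating nearly linear phases separately is also familiar from [9, 10, 11]. What we need in addition is a power saving that is uniform over all real words $\theta$. It must include characters such as $e(N/3)$, which do correlate with the primes.

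## 4. A Lower Bound Technique

### 4.1. A Witness for Primality

Let $\vartheta(N)=\log N$ if $N$ is an odd prime, and $\vartheta(N)=0$ otherwise. Put $Y=X^{1/5}$. Let $\gamma$ be constant on the primes in $(Y,2Y]$ and zero elsewhere, normalised by $\sum_p\gamma(p)/p=1$. Then $\gamma\ll n$. Our witness is
$$W=\vartheta-\gamma*\vartheta .$$
It is positive on odd primes, non-positive on products of two odd primes, and zero elsewhere.

**Theorem 1.** *There is $c_0>0$ such that $|\langle W,f_\theta\rangle|\ll X^{1-c_0}$ uniformly over all real words $\theta$ of length $n$.*

We prove a more precise statement, which we use again in Section 6. For $0<\tau\le1/50$, put $Q=X^\tau$ and
$$\Lambda_Q(N)=2\cdot[N\text{ odd}]\sum_{\substack{q\le Q\\ q\text{ odd}}}\frac{\mu(q)}{\varphi(q)}\sum_{\substack{a\bmod q\\ \gcd(a,q)=1}}e(aN/q).$$
This is the usual truncated Ramanujan expansion of $\Lambda$, with the prime 2 treated exactly.

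**Theorem 2.** *For every $\tau\in(0,1/50]$ there are $\varepsilon,c>0$ such that, for $V\in\{\Lambda,\gamma*\Lambda\}$ and every word $\theta$ of length $n$:*

- *if $D(\theta)\le\varepsilon n$, then $\langle V-\Lambda_Q,f_\theta\rangle\ll X^{1-c}$;*
- *if $D(\theta)>\varepsilon n$, then $\langle V,f_\theta\rangle\ll X^{1-c}$.*

Theorem 2 implies Theorem 1. Indeed, $\sum_{m<y}(\Lambda-\vartheta)(m)\ll\sqrt y$. So $W$ and $\Lambda-\gamma*\Lambda$ differ on $[0,X)$ by $O(\sqrt{XY})=O(X^{3/5})$ in $\ell^1$ norm.

### 4.2. The Spectrum of a Digital Character

**Lemma 1.** *Let $\theta$ have length $k$.*

1. *For all $\beta$, $\sum_{h\bmod2^k}\Phi_\theta(\beta+h/2^k)^2=1$.*
2. *For all $\alpha$, $\Phi_\theta(\alpha)\le2^{-D(\theta)/2}$.*
3. *If $\theta=\theta'\theta''$ and $\theta''$ has length $j$, then*
$$\sum_{\substack{h\bmod 2^k\\ h\equiv h_0\ (2^j)}}\Phi_\theta(\beta+h/2^k)\le A(\theta')\,\Phi_{\theta''}(2^{k-j}\beta+h_0/2^j).$$
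*In particular $A(\theta)\le A(\theta')A(\theta'')$.*
4. *$A(\theta)\le2\cdot2^{0.45k}$.*
5. *For every $\sigma>0$ there is $\varepsilon\in(0,1)$ such that $D(\theta)\le\varepsilon k$ implies $A(\theta)\ll_\sigma2^{\sigma k}$.*

*Proof.* Item 1 is Parseval's identity.

For item 2, let $\phi_i=\theta_i-2^i\alpha$. Since $\phi_i-2\phi_{i-1}=\theta_i-2\theta_{i-1}$, Minkowski's inequality gives $D(\theta)\le9\sum_i\|\phi_i\|^2$. We conclude with $|\cos\pi t|\le\exp(-\pi^2\|t\|^2/2)$.

For item 3, write $h=h_0+2^jh'$. The last $j$ cosines do not depend on $h'$, and their product is the stated value of $\Phi_{\theta''}$. The remaining cosines multiply to $\Phi_{\theta'}(\beta+h_0/2^k+h'/2^{k-j})$. Summing over $h'$ gives the claim.

For item 4, let $G(t)=|\cos\pi t|+|\sin\pi t|$, so that $G(t)^2=1+|\sin2\pi t|$. A word of length one has $A\le\sqrt2$. For a word of length two, the sum defining $A$ has the form
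$$|\cos\pi\phi_1|\,G(\phi_0)+|\sin\pi\phi_1|\,G(\phi_0-\tfrac14).$$
By Cauchy–Schwarz this is at most $\sqrt{2+\sqrt2}<2^{0.9}$. Now apply item 3.

For item 5, cut $\theta$ into blocks of length $t$ and one shorter remainder. Call a block $\omega$ *good* if $\omega_i-2\omega_{i-1}\equiv\xi_i \pmod 1$ with $|\xi_i|\le4^{-t}$ for all $1\le i<t$. For $N<2^t$ we then have
$$f_\omega(N)=e\Big(\omega_0N+\sum_{i=1}^{t-1}\xi_i\lfloor N/2^i\rfloor\Big)=e(\omega_0N)+O(2^{-t}).$$
The linear phase contributes $O(t)$ to $A(\omega)$. The error contributes $O(1)$, by Parseval and Cauchy–Schwarz. Hence $A(\omega)\le Ct$ for an absolute constant $C$.

At most $16^t\varepsilon k$ blocks are not good. Each of them, and the remainder, has $A\le2^t$. By item 3,
$$A(\theta)\le2^t(Ct)^{k/t}\,2^{t16^t\varepsilon k}.$$
Choose $t$ large, and then $\varepsilon$ small. ∎

### 4.3. Characters with Small Defect

**Lemma 2.** *For $V\in\{\Lambda,\gamma*\Lambda\}$, uniformly in $\alpha$,*
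$$\sum_{0\le N<X}(V-\Lambda_Q)(N)\,e(N\alpha)\ll X^{1-\tau/3}.$$

*Proof.* Let $K(t)=\sum_{0\le N<X}e(Nt)$, and let $\mathcal Q$ consist of the numbers $q$ and $2q$ for odd $q\le Q$. This set contains all square-free numbers up to $Q$. The exponential sum of $\Lambda_Q$ equals
$$\sum_{q\in\mathcal Q}\frac{\mu(q)}{\varphi(q)}\sum_{\gcd(a,q)=1}K(\alpha-a/q).\tag{4}$$
There are $O(Q^2)$ fractions here, spaced at least $1/(4Q^2)$ apart. So all fractions except the one nearest to $\alpha$ contribute $O(Q^4)$ in total.

*Major arcs.* Suppose that $\alpha=a/q+\beta$, with $\gcd(a,q)=1$, $q\le Q$ and $|\beta|\le Q/(qX)$. Then (4) equals $I+O(Q^4)$, where
$$I=\frac{\mu(q)}{\varphi(q)}\int_0^Xe(\beta t)\,dt .$$
By (1) and partial summation, the exponential sum of $\Lambda$ is $I+O(Q^2X^{7/8}n^2)$.

A prime $p>Y$ is coprime to $q$, so the same argument gives
$$\sum_{m<X/p}\Lambda(m)e(pm\alpha)=I/p+O\big(Q^2(X/p)^{7/8}n^2\big).$$
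Multiply by $\gamma(p)$ and sum over $p$. The exponential sum of $\gamma*\Lambda$ is then $I+O(Q^2X^{9/10}n^2)$. All these errors are $O(X^{0.95})$.

*Minor arcs.* Suppose that $\alpha$ has no such representation. The fraction in (4) nearest to $\alpha$ then has $q>Q$, or lies at distance more than $Q/(qX)$ from $\alpha$. In both cases (4) is $O(X^{1+o(1)}/Q)$.

Dirichlet's approximation theorem provides a reduced fraction with $Q<q\le X/Q$ and $|\alpha-a/q|\le q^{-2}$. By (2) and (3), both exponential sums are $O(X^{1+o(1)}Q^{-1/2})$. When applying (3) to $\gamma*\Lambda$, we discard the terms whose second factor is at most $Y$; they contribute $O(Y^2n^2)$. ∎

We now prove the first item of Theorem 2. Let $\varepsilon$ be given by Lemma 1(5) for $\sigma=\tau/6$, and suppose that $D(\theta)\le\varepsilon n$. The Fourier coefficients of $f_\theta$ modulo $X$ have $\ell^1$ norm at most $A(\theta)\ll X^{\tau/6}$. Lemma 2 therefore gives $\langle V-\Lambda_Q,f_\theta\rangle\ll X^{1-\tau/6}$.

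### 4.4. Characters with Large Defect

The second item of Theorem 2 rests on a bilinear estimate.

**Lemma 3.** *For all $\varepsilon,\eta\in(0,1]$ there is $c>0$ with the following property. Let $\theta$ have length $n$ and $D(\theta)\ge\varepsilon n$. Let $M\le L$ be powers of two with $M\ge X^\eta$, and let $|y_m|,|z_l|\le1$. Then*
$$B=\sum_{\substack{M\le m<2M,\ L\le l<2L\\ ml<X}}y_mz_l\,f_\theta(ml)\ll X^{1-c}.$$

*Proof.* Write $M=2^u$, $L=2^v$ and $R=2^w$, where $w=\lfloor\varepsilon\eta n/1000\rfloor$. Note that $M\ge R^{1000}$. We may assume $n-w\le u+v<n$, since otherwise $|B|\le X/R$.

*Choosing a window.* Put $k=u+1+2w$, so that $2^k=2MR^2$. Consider the windows of positions $[a,a+k)$, where
$$a=0\qquad\text{or}\qquad u-3w\le a\le v-3w .$$
They all lie in $[0,n)$. Take the starting points $0$, the admissible numbers $u-3w+ju$ with $j\geq 0$, and $v-3w$. These at most $3/\eta$ windows cover every pair of adjacent positions in $[0,n-2w)$.

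The uncovered pairs contribute at most $w/2$ to $D(\theta)$. So one window carries a subword $\omega$ with $D(\omega)\ge\varepsilon\eta n/4\ge250w$. Fix this window. Lemma 1(2) gives
$$\sup_\alpha\Phi_\omega(\alpha)\le R^{-125}.\tag{5}$$

*Removing the other digits.* Apply Cauchy–Schwarz in $m$, and van der Corput's inequality in $l$ with the shifts $r2^a$, $0\le r<R$. Since $R2^a\le L$, we obtain
$$|B|^2\ll\frac{(ML)^2}{R}+ML\max_{1\le r<R}T_r,$$
$$T_r=\sum_{L\le l<2L}\Big|\sum_{m\in I_{l,r}}f_\theta(ml+mr2^a)\overline{f_\theta(ml)}\Big|,$$
where each $I_{l,r}$ is a subinterval of $[M,2M)$. It suffices to prove
$$T_r\ll X^{o(1)}ML/R,\tag{6}$$
since then $B\ll X^{1+o(1)}R^{-1/2}$.

The number $mr2^a$ is a multiple of $2^a$ smaller than $2^{a+k}/R$. Adding it to $ml$ changes no digit outside the window, unless $ml\bmod2^{a+k}$ is at least $(1-1/R)2^{a+k}$. As $2^{a+k}$ divides $4ML$, only $4ML/R$ integers below $4ML$ are exceptional in this sense. By the divisor bound, we may therefore replace $f_\theta$ in $T_r$ by
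$$g(N)=f_\omega(\lfloor N/2^a\rfloor),$$
with an error allowed by (6).

Expand $g(N)=\sum_h\hat g(h)\,e(hN/2^{a+k})$, where $h$ runs over residues of least absolute value modulo $2^{a+k}$. Summing separately over the lowest $a$ digits of $N$ gives
$$|\hat g(h)|\le\Phi_\omega(h/2^k)\min(1,2^k/|h|).\tag{7}$$

If $a>0$, we also discard the frequencies with $|h|>2^kR^2$. By (7) and Lemma 1(1), the discarded part of $g$ has mean square $O(R^{-2})$. The remaining part has mean square at most 1. The arguments of $g$ are below $6ML$, and each occurs $X^{o(1)}$ times. By Cauchy–Schwarz, this truncation also costs an error allowed by (6).

Put $E(t)=\min(M,1/\|t\|)$ and sum the geometric series in $m$. It remains to bound
$$\sum_{h,h'}|\hat g(h)\hat g(h')|\sum_{L\le l<2L}E\Big(\frac{(h-h')l}{2^{a+k}}+\frac{hr}{2^k}\Big).\tag{8}$$

We use the following elementary fact: the sum of $E$ over points that are $\Delta$-spaced modulo 1 is $O(M+n/\Delta)$. Since $\gcd(r,2^k)\le R$, it implies
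$$\sum_{h\bmod2^k}E(t+hr/2^k)\ll nMR^2\qquad\text{for every }t.\tag{9}$$

*The case $a=0$.* There are $R^{50}$ differences $h-h'$ modulo $2^k$ that are divisible by $2^{k-50w}$. By (5) and (9), they contribute $O(R^{50}R^{-250}nMLR^2)$ to (8).

Now let $2^j$ exactly divide $h-h'$, with $j<k-50w$. Any $2^{k-j}$ consecutive values of $l$ give $2^{j-k}$-spaced points. The range of $l$ splits into $O(LR^22^{j-k})$ such stretches, because $2^k\le2LR^2$. The inner sum of (8) is thus $O(nLR^22^j)$.

By items 3, 1 and 4 of Lemma 1,
$$\sum_{h\equiv h'\ (2^j)}|\hat g(h)\hat g(h')|\le4\cdot2^{0.9(k-j)}.$$
Each such $j$ therefore contributes
$$\ll nLR^2\,2^k\,2^{-(k-j)/10}\ll nML/R .$$
Summing over $j$ proves (6) in this case.

*The case $a\ge u-3w$.* By (5) and (9), the terms with $h=h'$ contribute $O(R^{-250}nMLR^4)$.

For $d=h-h'\ne0$, put $\beta=|d|/2^{a+k}$. The bounds on $a$, $h$ and $h'$ give
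$$\beta\le2R^5/M,\qquad 1/\beta\le2ML/(R|d|).$$
The range of $l$ splits into $O(1+\beta L)$ stretches, each giving $\beta$-spaced points. The inner sum of (8) is thus
$$\ll(1+\beta L)(M+n/\beta)\ll\frac{nML}{R|d|}+nLR^5 .$$
For each $d$ we have $\sum_h|\hat g(h)\hat g(h-d)|\le1$, so the first term contributes $O(n^2ML/R)$.

By (7) and Lemma 1(4), $\sum_h|\hat g(h)|\ll n2^{0.45k}$. So the second term contributes $O(n^3MLR^7M^{-1/10})$, which is $O(n^3ML/R)$. This proves (6) in the remaining case. ∎

We now prove the second item of Theorem 2. Suppose that $D(\theta)>\varepsilon n$.

The prefix of $\theta$ of length $k=n-\lfloor\varepsilon n\rfloor$ has defect at least $\varepsilon n/2$. Split an interval $J\subseteq[0,X)$ into aligned blocks of length $2^k$ and at most $2^{k+1}$ further points. Lemma 1(2) gives
$$\sum_{N\in J}f_\theta(N)e(N\alpha)\ll X^{1-\varepsilon/4}$$
uniformly in $\alpha$. Averaging over $\alpha\in\{0,\frac1m,\dots,\frac{m-1}m\}$, we obtain
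$$\sum_{N\in J,\ m\mid N}f_\theta(N)\ll X^{1-\varepsilon/4}\qquad\text{for every }m.\tag{10}$$

Let $U=2^{\lceil\varepsilon n/10\rceil}$, and let subscripts denote restriction to a range. Vaughan's identity is
$$\Lambda=\Lambda_{\le U}+\mu_{\le U}*\log-\mu_{\le U}*\Lambda_{\le U}*1+\mu_{>U}*(\Lambda_{>U}*1).$$
By (10) and partial summation, the first three terms contribute $O(U^2X^{1-\varepsilon/4}n^2)=O(X^{1-\varepsilon/20}n^2)$ to $\langle\Lambda,f_\theta\rangle$.

The last term splits into $O(n^2)$ dyadic bilinear sums. Their coefficients are $O(n)$ and both variables exceed $U$. Lemma 3 with $\eta=\varepsilon/10$ bounds each of them.

Lemma 3 applies in the same way to $\gamma*\Lambda$, apart from the terms whose second factor is at most $U$. These contribute $O(YUn^2)$. Theorem 2 is proved, and with it Theorem 1.

## 5. The Majority Circuit Complexity of Prime Numbers

**Theorem 3.** *There is $c>0$ such that the following holds for all large $n$. Consider a separating circuit whose output is a threshold gate with integer weights. Suppose that each input of this gate is an arbitrary Boolean function of at most $cn/\log_2n$ threshold gates, which read the digits with real weights. Then the top weight is at least $2^{cn}$.*

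*In particular, depth-two majority circuits for $n$-bit primality have size $2^{\Omega(n)}$.*

*Proof.* For a function $g$ on $\{0,1\}^n$, let $\|g\|_*$ be the infimum of $\sum_j|c_j|$ over all representations of $g$ as a finite sum $\sum_jc_jf_{\theta^{(j)}}$. A product of digital characters is a digital character, so this norm is submultiplicative. Theorem 1 gives
$$|\langle W,g\rangle|\ll X^{1-c_0}\|g\|_* .$$

A threshold gate $g$ on $n$ bits can be realised with integer weights of absolute value $2^{O(n\log n)}$ [13]. Let $\ell(x)$ be its linear form, and choose $K=2^{O(n\log n)}$ larger than the diameter of the range of $\ell$. Then $g$ is the indicator of an interval of $\mathbb Z/K\mathbb Z$, evaluated at $\ell(x)$.

The Fourier coefficients of this indicator have $\ell^1$ norm $O(\log K)$, and each $e(h\ell(x)/K)$ is a digital character. Hence $\|g\|_*+\|1-g\|_*\le n^2$ for large $n$. A Boolean function of $k$ threshold gates is a sum of distinct products of factors $g$ and $1-g$, so its norm is at most $n^{2k}$. For $k\le cn/\log_2 n$, this is at most $X^{2c}$.

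Let the output gate test $\sum_{j\ge1}\lambda_jg_j\ge\lambda_0$, with top weight $S$. We may take $\lambda_0$ to be an integer with $|\lambda_0|\le S+1$. The function
$$F=1-2\lambda_0+2\sum_{j\ge1}\lambda_jg_j$$
is at least $1$ on odd primes and at most $-1$ on products of two odd primes. By the prime number theorem,
$$X/2\le\langle\vartheta,1\rangle\le\langle W,F\rangle\ll S\,X^{2c}X^{1-c_0}.$$
Taking $c=c_0/4$ gives $S\gg X^{2c}$. ∎

The circuit in the introduction shows that this bound is optimal up to the value of $c$.

## 6. Lower Bounds with Real Output Weights

With real weights, the sum computed at the output gate may be very close to zero on every input that $W$ sees. We can rule this out when the bottom gates are parities.

**Theorem 4.** *There is $c>0$ such that the following holds for all large $n$. Let $F$ be a real linear combination of $s$ parities that is non-zero at some odd number below $X$. Suppose that, below $X$, it is non-negative on odd primes and non-positive on products of two odd primes. Then $s\ge2^{cn}$.*

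The proof replaces the primes by a weight that is bounded below on all odd numbers.

**Lemma 4.** *There are $c>0$ and a real function $P$, depending on $n$, such that $P$ vanishes on even numbers, $P\ge1$ on odd numbers, and*
$$\langle\vartheta-P,\chi\rangle\ll X^{1-c}\qquad\text{for every parity }\chi .$$

*Proof.* Let $\delta>0$ be a small absolute constant. We apply Theorem 2 with $\tau=\delta/20$.

Call a reduced fraction $\alpha=a/q\in(0,1)$, with $q$ odd and $q\le Q$, *slow* if $\|2^j\alpha\|\ge1/4$ holds for at most $\delta n$ indices $j\in[1,n]$. We first show that
$$\sum_{a/q\text{ slow}}\frac1{\varphi(q)}\le\frac12 .\tag{11}$$

For $t\ge1$ with $2^t\le Q$, let $\mathcal F_t$ be the set of reduced fractions in $(0,1)$ with odd denominator in $[2^t,2^{t+1})$. Doubling modulo 1 permutes $\mathcal F_t$. Put $m=2t+1$, and note that $m\le n/2$. For $\alpha\in\mathcal F_t$, define
$$Z(\alpha)=\{0\le j<m:\ \|2^j\alpha\|\ge1/4\}.$$
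This set is non-empty, since $\|\alpha\|>2^{-t-1}$.

An index $j$ belongs to $Z(\alpha)$ exactly when the binary digits $j+1$ and $j+2$ of $\alpha$ differ. Distinct elements of $\mathcal F_t$ are more than $2^{-2t-2}$ apart. Hence $Z(\alpha)$ and the first digit determine $\alpha$.

Call $\alpha$ *calm* if $|Z(\alpha)|\le4\delta m$. There are no calm fractions when $m<1/(4\delta)$. For small $\delta$, there are always at most
$$2\sum_{i\le4\delta m}\binom mi\le2\cdot2^{m/10}$$
of them.

If $\alpha$ is slow, then $|Z(2^i\alpha)|$ has average at most $2\delta m$ over $1\le i\le n-m+1$. So $2^i\alpha$ is calm for at least half of these $i$. By double counting, $\mathcal F_t$ has at most twice as many slow elements as calm ones.

Since $\varphi(q)\ge\sqrt q$ for odd $q$, the sum in (11) is at most
$$\sum_{t:\ 2t+1\ge1/(4\delta)}4\cdot2^{(2t+1)/10}\,2^{-t/2}.$$
This is the tail of a convergent series, so (11) holds for small $\delta$.

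Now define
$$P(N)=2\cdot[N\text{ odd}]\Big(1+\sum_{a/q\text{ slow}}\frac{\mu(q)}{\varphi(q)}\,e(aN/q)\Big).$$
The slow fractions are closed under $\alpha\mapsto1-\alpha$, so $P$ is real. By (11), $P\ge1$ on odd numbers.

Let $\chi=f_\theta$ be a parity. The function $2\cdot[N\text{ odd}]\,\chi(N)$ is a difference of two parities, both with defect $D(\theta)$.

Suppose that $D(\theta)>\varepsilon n$. Then $\langle\Lambda,\chi\rangle\ll X^{1-c}$ by Theorem 2. Also $\langle P,\chi\rangle\ll X^{1-\varepsilon/2}$, by (11) and Lemma 1(2).

Suppose that $D(\theta)\le\varepsilon n$. Theorem 2 lets us replace $\Lambda$ by $\Lambda_Q$, and $\Lambda_Q-P$ involves only fractions that are not slow. For any parity word $\omega$, the inequality $\|2^j\alpha\|\ge1/4$ implies $\|\omega_{j-1}\pm2^{j-1}\alpha\|\ge1/8$. So each of these fractions satisfies
$$\Phi_\omega(\pm\alpha)\le\cos(\pi/8)^{\delta n}\le X^{-\delta/10}.$$
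It follows that $\langle\Lambda_Q-P,\chi\rangle\ll QX^{1-\delta/10}=X^{1-\delta/20}$.

In both cases, replacing $\Lambda$ by $\vartheta$ costs $O(\sqrt X)$. ∎

*Proof of Theorem 4.* Only odd numbers matter, so we substitute $x_0=1$ in $F$ and merge equal parities. Scale the resulting coefficients to have $\ell^2$ norm 1. Their $\ell^1$ norm is then at most $\sqrt s$, so $|F|\le\sqrt s$.

By orthogonality, the sum of $F^2$ over the odd numbers below $X$ is $X/2$. The coefficients of $F^2$ have $\ell^1$ norm at most $s$, so Lemma 4 gives
$$\langle\vartheta,F^2\rangle\ge X/2-O(sX^{1-c}).$$
On the other hand, the sign conditions and Theorem 1 give
$$\langle\vartheta,F^2\rangle\le\sqrt s\,\langle\vartheta,F\rangle\le\sqrt s\,\langle W,F\rangle\ll sX^{1-c_0}.$$
Together these force $s\gg X^{\min(c,c_0)}$. ∎

**Corollary 1.** *A real polynomial in the digits whose sign decides $n$-bit primality has degree $\Omega(n)$. A separating threshold of parities, or of conjunctions of literals, has $2^{\Omega(n)}$ gates, whatever its real weights.*

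*Proof.* By shifting the threshold slightly, we may assume that the function $F$ whose sign is tested never vanishes on $\{0,1\}^n$. The claim for parities is then Theorem 4.

A polynomial of degree $d$ is a combination of at most $\sum_{i\le d}\binom ni$ parities. Theorem 4 thus gives $d=\Omega(n)$.

Finally, let $F$ be a combination of $s$ conjunctions and a constant. Put $\kappa=c/2$, with $c$ from Theorem 4, and fix $x_0=1$. Call a conjunction *wide* if it has not been falsified and has more than $\kappa n$ free literals.

As long as wide conjunctions exist, some free literal occurs in at least a fraction $\kappa/2$ of them. Set that literal to false. After $t\le1+(2/\kappa)\ln s$ steps, no wide conjunction remains.

Multiply the restricted function by the indicator of these $t$ assignments. The product satisfies the hypotheses of Theorem 4, and is a combination of at most $2^t(s+1)2^{\kappa n}$ parities. Hence $2^t(s+1)\ge2^{cn/2}$, which gives $s=2^{\Omega(n)}$. ∎

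## Conclusion

Depth-two majority circuits for primality have size $2^{\Theta(n)}$, as do thresholds of parities and of conjunctions. The sign degree of primality is $\Theta(n)$. The common reason is that every digital character behaves on primes as it does on suitable products of two primes, up to an exponentially small error.

Three questions remain.

- Does an exponential bound hold with real output weights over majority gates? The proof of Theorem 4 does not extend. A small combination of majority gates can vanish on all numbers without small prime factors, and $W$ is concentrated on such numbers.
- Is trial division optimal at depth two, that is, must the top weight be $2^{(1/2-o(1))n}$?
- Can the estimate (1) be avoided, by adapting the witness to hypothetical zeros close to $\operatorname{Re}s=1$?
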